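\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}

\centerline{\Large{Connectivity of the Universal Mandelbrot Set}}

\centerline{\Large{and a Lefschetz Theorem for Phase Diagrams}}

\bigskip

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\bigskip

{\footnotesize We prove that the set of parameters with a stable periodic orbit is connected for every irreducible algebraic family of polynomial or rational maps with at least two essential complex parameters. For a smooth effective family with $k$ parameters, the region where $r$ stable orbits coexist has the homotopy groups of the whole parameter space in dimensions below $k-r$. This bound is sharp: for monic centered polynomials of degree $d$ the region is homotopy equivalent to a bouquet of infinitely many spheres of dimension $d-1-r$. In the family $ax^3+(1-a)x^2+c$, where computer experiments had suggested the opposite, all clusters merge into one.}

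\bigskip

A phase diagram records the values of parameters for which a system has a stable regime. Its most basic property is whether one can travel between any two such values without losing stability. For iterations of a map of one complex variable this diagram is the Mandelbrot Set (MS) in the sense of Dolotin and Morozov \cite{DM}, and the diagrams of different families are sections of the Universal Mandelbrot Set (UMS). For $x^2+c$ the MS falls into infinitely many pieces. Andrey Morozov \cite{Mor} asked whether the UMS becomes strongly connected when parameters are added. He followed the family $ax^3+(1-a)x^2+c$ by computer for $0\le a\le1$, and concluded that one additional parameter is not enough.

The rigorous results on this question that we know of concern single pieces of the diagram or particular families. Each hyperbolic component of polynomials with connected Julia set is a cell \cite{MP}. Bifurcation currents produce maps with several non-repelling orbits \cite{BB,Gau}, but do not say how these maps are joined. The closest result is the theorem of Arfeux and Kiwi \cite{AK}, which answered a question of Milnor: cubic polynomials with a marked critical point of given period form an irreducible curve. In this paper we show that a second complex parameter is enough in \emph{every} irreducible algebraic family, of any degree. Each further parameter raises the order of connectivity by one (Theorem \ref{T1}). We then find the homotopy type of the UMS in each degree (Theorem \ref{T2}) and return to the example of \cite{Mor} (Theorem \ref{T3}).

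\section{Structure of MS for an arbitrary family\label{struct}}

A \emph{family} is an irreducible complex quasi-projective variety $X$ with a morphism $t\mapsto f_t$ to the space of rational maps of degree $d\ge2$. Let $k$ be the dimension of its image in the moduli space $\mathcal M_d$ of conjugacy classes. This is the number of essential parameters, and \emph{we assume throughout that $k\ge2$}. The family is \emph{effective} if $X$ is smooth and each conjugacy class occurs only finitely many times. In this case $\dim X=k$. The main example is the space $\Pol_d=\C^{d-1}$ of monic centered polynomials, $d\ge3$, which represents the UMS in degree $d$.

An orbit $O$ of exact period $n$ is \emph{stable} if its multiplier $\lambda_O=(f^{\circ n})'(x)$, $x\in O$, satisfies $|\lambda_O|<1$. It is \emph{superstable} if $\lambda_O=0$. The multiplier polynomial $p_n(t,w)$ is the monic polynomial in $w$ defined by
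\begin{equation}
p_n(t,w)^n=\prod_x\Big(w-(f_t^{\circ n})'(x)\Big), \label{mult}
\end{equation}
where $x$ runs over the points of formal period $n$, with multiplicities (see \cite[s.1]{GOV}). Its coefficients are regular functions on $\mathcal M_d$. Its roots in the disc $|w|<1$ are the multipliers of the stable orbits of exact period $n$, one root for each orbit. For polynomial maps and $|w|=1$, (\ref{mult}) is essentially the resultant used in \cite{Mor}.

Some orbits can be stable for a trivial reason, like the point $\infty$ for polynomials. To discard them we divide $p_n$ by all its factors $w-w_0$ with $w_0$ independent of $t$, and call the quotient $q_n$. For a set $I$ of periods put
\begin{equation}
MS^r_I=\Big\{t\in X:\ \text{the }q_n(t,\cdot),\ n\in I,\text{ have in total at least $r$ roots in }|w|<1\Big\}. \label{MSdef}
\end{equation}
This is the open set where at least $r$ stable orbits with non-constant multipliers and periods in $I$ coexist. We omit $r$ when $r=1$, and we omit $I$ when all periods are allowed. For polynomials $MS$ is the Mandelbrot Set of \cite{DM,Mor}, unless a finite orbit has a constant stable multiplier. In that case their set is all of $X$, and there is nothing to prove.

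We use two improvements of McMullen's finiteness theorem \cite{McM}. Let $\mathcal L_d\subset\mathcal M_d$ be the locus of flexible Latt\`es maps. It is empty or a closed algebraic curve, and it contains no polynomials.

\medskip
(I) (Gauthier, Okuyama and Vigny \cite{GOV}.) There is $n_*=n_*(d)$ such that for each $n\ge n_*$ the map $f\mapsto p_n$ is finite-to-one on $\mathcal M_d\setminus\mathcal L_d$.

\medskip
(II) (Huguin \cite{Hug}.) The map $f\mapsto(p_1,p_2)$ is finite-to-one on conjugacy classes of polynomials of degree $d$.

\medskip\noindent
We call $I$ \emph{sufficient} if it contains some $n\ge n_*$, or if the family consists of polynomials and $I\supset\{1,2\}$.

The sets (\ref{MSdef}) are open. So if one of them is connected, any two of its points are joined by a path together with a neighbourhood of this path. This is the \emph{strong connectivity} of \cite{Mor}. Higher connectivity has its usual meaning. A pair $(X,A)$ is \emph{$m$-connected} if for $0\le j\le m$ every map $(B^j,S^{j-1})\to(X,A)$ of a ball and its boundary can be deformed, as a map of pairs, to a map into $A$. Then $\pi_j(A)\to\pi_j(X)$ is bijective for $j<m$ and surjective for $j=m$. A finer notion of connectivity, in which the stable orbit itself has to be followed, is treated in s.\ref{cubic}.

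\section{Simplification of the stability condition\label{simpl}}

In this section we show that, for topological purposes, the condition ``$r$ roots lie in the unit disc'' behaves like $r$ linear equations. Identify $\PP^N$ with the space of unordered $N$-tuples of points of $\PP^1$, by sending $y=(y_0:\dots:y_N)$ to the roots of $\sum y_iw^i$. Let $W_r\subset\PP^N$ be the open set of tuples with at least $r$ points in $|w|<1$.

\begin{proposition}\label{P1}
Let $Y$ be a smooth irreducible quasi-projective variety of dimension $k$, let $\pi:Y\to\PP^N$ be a morphism with finite fibres, and let $1\le r\le k$. Then $(Y,\pi^{-1}(W_r))$ is $(k-r)$-connected.
\end{proposition}

Put $y'=(y_0,\dots,y_{r-1})$ and $\tau=|y'|^2/|y|^2$. The linear subspace $L=\{\tau=0\}$ consists of the tuples with at least $r$ points at $0$. We first treat the tubes $T_\eta=\{\tau<\eta\}$ around $L$.

\begin{lemma}\label{tube}
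Under the same assumptions, $(Y,\pi^{-1}(T_\eta))$ is $(k-r)$-connected for every $0<\eta<1$.
\end{lemma}

For small $\eta$, depending on $\pi$, this is the Lefschetz theorem of Goresky and MacPherson \cite[Part II]{GM}, conjectured by Deligne. We need one $\eta$ for infinitely many maps $\pi$, so we give a proof. It follows the Morse-theoretic method of \cite{AF}.

\begin{proof}
Let $\gamma:(B^j,S^{j-1})\to(Y,\pi^{-1}(T_\eta))$ with $j\le k-r$. Regard $\tau$ as a function on $Y$. Choose a regular value $\eta_0\in(0,\eta)$ such that $\tau<\eta_0$ on $\gamma(S^{j-1})$, and put $Z=\{\tau\ge\eta_0\}\subset Y$. It is enough to push $\gamma$ out of the interior of $Z$.

By Zariski's main theorem, $Y$ is open in a projective variety $\bar Y$ to which $\pi$ extends as a finite morphism. The bundle $H=\pi^*\mathcal O(1)$ is ample on $\bar Y$. Hence for large $l$ there are sections $s_i$ of $H^l$ whose common zero set is $\bar Y\setminus Y$ and which immerse $Y$ in a projective space. The function
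$$u=\log\frac{\sum|s_i|^2}{|y|^{2l}}$$
is smooth on $Y$, and the sets $\{u\ge\text{const}\}$ are compact. On $\{\tau>0\}$ put $\phi=-\log\tau$ and $\psi=\phi+\epsilon u$. For small $\epsilon>0$ the function $\psi$ has three properties.

\smallskip
(i) \emph{The sets $Z\cap\{\psi\ge\text{const}\}$ are compact.} Indeed, $\phi$ is bounded above on $Z$.

\smallskip
(ii) \emph{At each point the Levi form of $\psi$ is positive definite on a complex subspace of dimension at least $k-r+1$.} In a local trivialization of $H$,
$$\psi=(1-\epsilon l)\log|y|^2+\epsilon\log\sum|s_i|^2-\log|y'|^2 .$$
For $\epsilon<1/l$ the first term is plurisubharmonic and the second is strictly plurisubharmonic. The Levi form of the third vanishes on the kernel of the differential of the map $[y']$ to $\PP^{r-1}$.

\smallskip
(iii) \emph{At no point of $\partial Z$ is $d\psi=-\kappa\,d\phi$ with $\kappa\ge0$.} Such a point would be critical for $u|_{\partial Z}$, and would satisfy $|du|\ge|d\phi|/\epsilon$ in a fixed Riemannian metric. The function $e^u|_{\partial Z}$ is smooth and semialgebraic, so it has finitely many critical values by the semialgebraic Sard theorem \cite{BCR}. Its critical set is therefore compact, and $|du|/|d\phi|$ is bounded on this set. This excludes such points for small $\epsilon$.

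\smallskip
All three properties survive a small perturbation in the Whitney $C^2$ topology, so we may assume that $\psi$ is a Morse function. Let $h$ be its real Hessian at a critical point. On the subspace from (ii) we have $h(v,v)+h(iv,iv)>0$ for $v\ne0$. So if $h\le0$ on a real subspace $V$ of it, then $V\cap iV=0$. It follows that $h$ has at least $k-r+1$ positive eigenvalues, and so at most $k+r-1$ negative ones.

By (iii) and a partition of unity, there is a smooth vector field $\xi$ near $Z$ such that $\xi$ is the gradient of $\psi$ near the critical points, $\xi\psi>0$ elsewhere on $Z$, and $\xi\phi>0$ on $\partial Z$. By (i), a trajectory starting in $Z$ either reaches $\partial Z$, where it exits transversally, or converges to a critical point. The starting points of the second kind form a countable union $\Sigma$ of submanifolds of dimension at most $k+r-1$.

Since $j+(k+r-1)<2k$, a small perturbation of $\gamma$ misses $\Sigma$. The exit time is continuous on $Z\setminus\Sigma$ and vanishes on $\partial Z$. Move each point of $\gamma(B^j)\cap Z$ along its trajectory up to $\partial Z$, and keep the other points fixed. This deforms $\gamma$ into $\{\tau\le\eta_0\}\subset\pi^{-1}(T_\eta)$.
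\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
The set $W_r$ is a neighbourhood of the compact set $L$, so we can fix $\eta$ with $T_\eta\subset W_r$. Let $\Theta_m:\PP^N\to\PP^N$ raise all points of a tuple to the power $m$, as in Graeffe's root-finding method. This is a morphism with finite fibres, and $\Theta_m^{-1}(W_r)=W_r$.

Let $\gamma:(B^j,S^{j-1})\to(Y,\pi^{-1}(W_r))$ with $j\le k-r$. By compactness there is $\rho<1$ such that each tuple in $\pi\gamma(S^{j-1})$ has at least $r$ points in $|w|\le\rho$. The compact sets of tuples with at least $r$ points in $|w|\le\rho^m$ decrease to $L$. Hence for large $m$
$$\gamma(S^{j-1})\subset(\Theta_m\circ\pi)^{-1}(T_\eta)\subset\pi^{-1}(W_r).$$
Lemma \ref{tube}, applied to $\Theta_m\circ\pi$, gives the required deformation.
\end{proof}

\section{Connectivity of MS\label{conn}}

We can now prove the main result.

\begin{theorem}\label{T1}
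Consider a family with $k\ge2$ essential parameters, a sufficient set of periods $I$, and $1\le r\le k$.

(a) The set $MS^r_I$ is non-empty, and it is connected if $r<k$. In particular $MS$ is strongly connected, and so is each single phase $MS_{\{n\}}$ with $n\ge n_*(d)$.

(b) If the family is effective, then the pair $(X,MS^r_I)$ is $(k-r)$-connected.
\end{theorem}

\begin{proof}
For infinite $I$, the set $MS^r_I$ is an increasing union of the open sets that correspond to finite sufficient subsets of $I$. So we may assume that $I$ is finite. Put
$$Q_I(t,w)=\prod_{n\in I}q_n(t,w),\qquad N=\deg_wQ_I,$$
and let $\pi:X\to\PP^N$ send $t$ to the roots of $Q_I(t,\cdot)$. Then
\begin{equation}
MS^r_I=\pi^{-1}(W_r). \label{key}
\end{equation}
A monic polynomial has finitely many factorizations into monic factors. So $\pi(t)$ determines all the $p_n(t,\cdot)$, $n\in I$, up to finitely many choices. Let $\Lambda\subset X$ be the preimage of $\mathcal L_d$. By (I) or (II), each fibre of $\pi$ in $X\setminus\Lambda$ contains only finitely many conjugacy classes. Since $\pi$ depends only on the conjugacy class, its image has dimension $k$.

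(b) Here $\pi$ has finite fibres on $X\setminus\Lambda$, and $\Lambda$ has real dimension at most $2$. For $j\le k-r$ we have $j+2\le k+1<2k$. Hence any map $(B^j,S^{j-1})\to(X,MS^r_I)$ misses $\Lambda$ after a small perturbation. Now apply Proposition \ref{P1} to $Y=X\setminus\Lambda$ and use (\ref{key}).

(a) We use the generic Stein factorization of $\pi$. Let $K$ be the algebraic closure of the function field of $\overline{\pi(X)}$ inside $\C(X)$. After shrinking a model $Y$ of $K$, and passing to a dense Zariski open set $X'\subset X$, we can write $\pi|_{X'}=\pi'\circ h$. Here $Y$ is smooth of dimension $k$, the morphism $\pi':Y\to\PP^N$ has finite fibres, and $h:X'\to Y$ is smooth and surjective with irreducible fibres.

By Proposition \ref{P1}, the set $\pi'^{-1}(W_r)$ is non-empty, and it is connected if $r<k$. The map $h$ is open and has connected fibres, so the same is true of $h^{-1}\pi'^{-1}(W_r)=MS^r_I\cap X'$. This set is dense in the open set $MS^r_I$.
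\end{proof}

The periods of the coexisting orbits can also be prescribed.

\begin{corollary}
In an effective family let $n_1,\dots,n_s\ge n_*(d)$. Then the set $MS_{\{n_1\}}\cap\dots\cap MS_{\{n_s\}}$ is non-empty if $s\le k$, and connected if $s<k$.
\end{corollary}

\begin{proof}
It is enough to show that $H_j(X,A_1\cap\dots\cap A_s)=0$ for $j\le k-s$, whenever $A_i=MS_{I_i}$ with $I_i$ sufficient. For $s=1$ this follows from Theorem \ref{T1}(b). For $s>1$ put $A=A_1\cap\dots\cap A_{s-1}$. Then $A\cup A_s=\bigcap_{i<s}MS_{I_i\cup I_s}$ is an intersection of $s-1$ sets of the same kind. By induction the outer terms vanish in the Mayer--Vietoris sequence
$$H_{j+1}(X,A\cup A_s)\to H_j(X,A\cap A_s)\to H_j(X,A)\oplus H_j(X,A_s).$$
\end{proof}

Theorem \ref{T1} requires no genericity of the family and no control of its behaviour at infinity. For example, it applies to Newton's method for polynomials of degree $d\ge4$ with simple roots, where $k=d-2$. The roots are discarded in (\ref{MSdef}). No other stable orbit is discarded, because for $x^d-1$ the only free critical point lands on the repelling point $\infty$. Thus the polynomials for which Newton's method has a stable orbit other than a root form a connected set.

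Multiplier maps have been used before to study parameter spaces, for instance in \cite{JX} to prove Carath\'eodory hyperbolicity of the moduli space of a rational map. We have not found their combination with a Lefschetz theorem in the literature.

\section{The shape of UMS\label{shape}}

In this section $X=\Pol_d$ and $k=d-1$. For large $c$ the map $x^d+c$ has no finite stable orbit, so the only stable orbit discarded in (\ref{MSdef}) is $\infty$. Thus $MS^r$ is the set of monic centered polynomials with at least $r$ finite stable orbits.

\begin{theorem}\label{T2}
For $d\ge3$ and $1\le r\le d-1$, the set $MS^r\subset\Pol_d$ is homotopy equivalent to a bouquet of countably infinitely many spheres of dimension $d-1-r$.
\end{theorem}

In particular, the UMS is connected in degree $3$, with a free fundamental group of infinite rank, and it is simply connected in every degree $d\ge4$. The theorem also shows that the number $k-r$ in Theorem \ref{T1}(b) cannot be increased, for any $k$ and $r$.

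Put $q=k-r$. For finite $I$ let $D^r_I\subset MS^r_I$ be the algebraic set of polynomials with at least $r$ finite superstable orbits with periods in $I$. We shall replace $MS^r_I$ by $D^r_I$, bound the dimension of $D^r_I$, and then count the spheres.

Let $g(f,x)=\lim d^{-n}\log^+|f^{\circ n}(x)|$ be the Green function. It is continuous, and it is smooth in $(f,x)$ where it is positive. Let $M(f)$ be the maximum of $g(f,\cdot)$ over the critical values of $f$. This function is invariant under conjugacy, and it is continuous and proper on $\Pol_d$ \cite{BH}. The next lemma combines two standard deformations: the stretching of \cite{BH} and the change of a multiplier (see \cite{BF}).

\begin{lemma}\label{qc}
Through any $f=f_0\in\Pol_d$ there passes a smooth path $f_s=h_s\circ f\circ h_s^{-1}$ in $\Pol_d$, where the homeomorphisms $h_s$ depend continuously on $s$ and $h_0=\mathrm{id}$, such that
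$$g(f_s,h_s(x))=(1-s)\,g(f,x),\qquad|\lambda_{h_s(O)}|=|\lambda_O|^{1+s}$$
for all $x$ and all stable orbits $O$ with $\lambda_O\ne0$.
\end{lemma}

\begin{proof}
Take the Beltrami form of $\zeta\mapsto\zeta|\zeta|^{-s}$ in the B\"ottcher coordinate at $\infty$, and that of $\zeta\mapsto\zeta|\zeta|^{s}$ in a linearizing coordinate of each such $O$. These forms are invariant. Spread them over the respective basins by the dynamics, and extend by zero. The result depends analytically on $s$. The Ahlfors--Bers theorem gives $h_s$, which we normalize so that $f_s\in\Pol_d$. The first model map commutes with $\zeta^d$, and the second conjugates $\lambda\zeta$ to $\lambda|\lambda|^s\zeta$. This gives the two formulas.
\end{proof}

\begin{lemma}\label{retr}
For finite $I$, the inclusion $D^r_I\subset MS^r_I$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\rho(f)$ be the $r$-th smallest modulus of a root of $Q_I(f,\cdot)$. It is continuous, with $MS^r_I=\{\rho<1\}$ and $D^r_I=\{\rho=0\}$. We construct a flow that decreases $\rho$ and does not let polynomials escape to infinity.

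First, critical values can be differentiated even at multiple critical points. Let $f_s$ be a smooth path with velocity $\xi$ at $s=0$, so that $\xi$ is a polynomial. Let $c_s$ be critical points of $f_s$ that tend to $c$ along a sequence $s\to0$. Then $f_0'(c_s)=O(s)$, and so $f_0(c_s)-f_0(c)=O(|c_s-c|\,|f_0'(c_s)|)=o(s)$. Therefore
\begin{equation}
f_s(c_s)=f_0(c)+s\,\xi(c)+o(s). \label{cv}
\end{equation}

Call a tangent vector $\xi$ \emph{admissible} at a point $f$ with $0<\rho(f)<1$ if the following two conditions hold.

\smallskip
(A) The derivative of $|\lambda_O|$ along $\xi$ is negative for every orbit $O$ with period in $I$ and $|\lambda_O|=\rho(f)$.

\smallskip
(B) If $M(f)\ge1$, then $dg_{(f,f(c))}(\xi,\xi(c))<0$ for every critical point $c$ with $g(f,f(c))=M(f)$.

\smallskip\noindent
By Lemma \ref{qc} and (\ref{cv}), admissible vectors exist at each such $f$, and they form a convex set. A vector admissible at $f$ is admissible at all nearby maps, because the orbits and critical points that occur in (A) and (B) for those maps are close to ones that occur for $f$. A partition of unity therefore gives a smooth admissible vector field on $\{0<\rho<1\}$. Along its trajectories $\rho$ decreases, at a rate bounded below on compact sets. By (B) and (\ref{cv}), $\max(M,1)$ does not increase.

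Now take any map $\gamma:(B^j,S^{j-1})\to(MS^r_I,D^r_I)$. Its image lies in a compact set $C=\{M\le R,\ \rho\le\rho_0\}$ with $R\ge1$ and $\rho_0<1$. By triangulation of semialgebraic sets \cite{BCR}, $D^r_I$ is a strong deformation retract of some neighbourhood $V\subset MS^r_I$. By compactness, $C\cap\{\rho\le\epsilon\}\subset V$ for some $\epsilon>0$. Multiply the vector field by a non-negative smooth function that vanishes near $D^r_I$ and equals $1$ where $\rho\ge\epsilon$. The resulting forward flow fixes $D^r_I$, preserves $C$, and carries $C$ into $V$ in finite time. Composing with the retraction, we deform $\gamma$ into $D^r_I$.
\end{proof}

\begin{lemma}\label{dim}
For finite $I$ we have $\dim D^r_I\le k-r$ if $r\le k$, and $D^r_I=\emptyset$ if $r>k$.
\end{lemma}

\begin{proof}
Distinct superstable orbits contain distinct critical points, which gives the second claim. For the first, pass to the finite cover $\C^k$ of $\Pol_d$ whose points consist of the ordered critical points $c_1,\dots,c_k$, with $\sum c_i=0$, and the constant term $f(0)$. Give the $c_i$ weight $1$ and $f(0)$ weight $d$.

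For any $m_i\ge1$, the leading weighted form of $f^{\circ m_i}(c_i)-c_i$ is $f(c_i)^{d^{m_i-1}}$. These $k$ forms vanish together only at the origin, since a polynomial whose critical values are all zero has a single root. Hence the map $(f^{\circ m_i}(c_i)-c_i)_{i=1}^k$ from $\C^k$ to itself is proper, and so has finite fibres. Any $r$ of its components thus vanish on a set of dimension at most $k-r$. Finitely many such sets cover the preimage of $D^r_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use Hamm's theorem \cite{Hamm}: if $A'$ is an affine algebraic set of dimension at most $q$ and $A\subset A'$ is a closed algebraic subset, possibly empty, then $A'$ is obtained from $A$, up to homotopy, by attaching cells of dimension at most $q$. In particular $H_q(A)\to H_q(A')$ is injective.

By Lemma \ref{dim} this applies to the increasing sequence $D^r_{\{1,\dots,n\}}$, so its mapping telescope has the homotopy type of a complex of dimension at most $q$. By Lemma \ref{retr} the telescope is weakly equivalent to $MS^r$. Since $MS^r$ is a manifold, they are homotopy equivalent. Since $\Pol_d$ is contractible, Theorem \ref{T1}(b) shows that $MS^r$ is $(q-1)$-connected. A $(q-1)$-connected complex of dimension at most $q$ is homotopy equivalent to a bouquet of $q$-spheres. Their number is at most countable, and it remains to show that $H_q(MS^r)$ has infinite rank.

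The same argument shows that $D^r_I$ is a bouquet of $q$-spheres for each finite sufficient $I$. Let $J$ be any set of $k+1$ periods, all at least $n_*$. For each $f$ there is a period in $J$ for which $f$ has no finite superstable orbit. Adding this period to $I$, or removing it, does not affect whether $f\in D^r_I$. So the indicator functions of the sets $D^r_I$, $I\subset J$, have zero alternating sum. The Euler characteristic is additive on complex constructible sets, and hence
\begin{equation}
\sum_{I\subset J}(-1)^{|I|}\chi(D^r_I)=0. \label{euler}
\end{equation}
The term with $I=\emptyset$ vanishes. If all the other $D^r_I$ were contractible, the sum would be $-1$. Thus $H_q(D^r_I)\ne0$ for some non-empty $I\subset J$.

Taking disjoint sets $J$, we obtain pairwise disjoint $I_1,I_2,\dots$ such that the groups $H_q(D^r_{I_i})$ are free and non-zero. The intersection of $D^r_{I_m}$ with $\bigcup_{i<m}D^r_{I_i}$ consists of polynomials with at least $2r$ superstable orbits. By Lemma \ref{dim} it is empty or affine of dimension less than $q$, so its $H_q$ vanishes. By Mayer--Vietoris and induction, $\bigoplus_{i\le m}H_q(D^r_{I_i})$ embeds in $H_q(\bigcup_{i\le m}D^r_{I_i})$. By Hamm's theorem the latter group embeds in $H_q(D^r_{\{1,\dots,n\}})$ for all large $n$, and hence in the direct limit $H_q(MS^r)$. So the rank is at least $m$ for every $m$.
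\end{proof}

\section{A way between the clusters of $MS(ax^3+(1-a)x^2+c)$\label{cubic}}

As an application we return to the family $f_{a,c}=ax^3+(1-a)x^2+c$ of \cite{DM2,Mor}. For $a\ne0$ it has two essential parameters, so its MS is strongly connected by Theorem \ref{T1}. Adding the line $a=0$ changes nothing, because stability is an open condition.

However, \cite{Mor} also uses a stricter requirement. Two clusters that pass through each other are not counted as joined unless their orbits merge. To express this, let $\widetilde U_n$ be the space of pairs consisting of a point $(a,c)\in\C^2$ and a finite stable orbit of $f_{a,c}$ of exact period $n$. It projects to $\C^2$ by a local homeomorphism, and a path in $\widetilde U_n$ follows one and the same stable orbit. The theorem of Arfeux and Kiwi settles this version too.

\begin{theorem}\label{T3}
For every $n$ the space $\widetilde U_n$ is connected. Any stable orbit of any $f_{a,c}$ can be continued to any other one along a path on which it stays stable, except at no more than two points where two orbits merge.
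\end{theorem}

\begin{proof}
The part of $\widetilde U_n$ with $a\ne0$ is dense, so we work over $X=\C^*\times\C$. Let $\mathcal C$ be the moduli space of cubic polynomials with a marked critical point. It is the space of maps $x^3+bx^2+v$, marked at $0$, modulo $(b,v)\sim(-b,-v)$. The map $f_{a,c}$, marked at $0$, has $b=(1-a)/\sqrt a$ and $v=c\sqrt a$. So $X\to\mathcal C$ is surjective, open and proper, and it is the quotient by the involution
$$\sigma(a,c)=(1/a,-ac).$$
This involution fixes the line $a=-1$ pointwise.

\emph{Each component contains a superstable orbit.} For suitable $R$ and $\rho_0<1$, the pairs in a given component with $M\le R$ and $|\lambda|\le\rho_0$ form a non-empty set. It is compact, because $M$ is proper on $X$, and a limit of such orbits is again a stable orbit of exact period $n$. Let $|\lambda|$ attain its minimum on this set. If the minimum were positive, Lemma \ref{qc} and the openness of $X\to\mathcal C$ would give nearby pairs with smaller $|\lambda|$ and with $M\le R$. So the minimum is zero.

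\emph{The superstable pairs form a connected set.} The critical points are $0$ and $x_*=-2(1-a)/(3a)$. Let $\Gamma$ and $\Gamma'$ be the curves in $X$ on which $0$ and $x_*$, respectively, have exact period $n$. Both lift continuously to $\widetilde U_n$, and the two lifts contain all the superstable pairs.

Each of the two curves meets every line $a=\text{const}$. Indeed, fix $a$ and one of the critical points $x_0$. The polynomial $\Phi_n(c)=f_{a,c}^{\circ n}(x_0)-x_0$ has degree $3^{n-1}$. Near a root where $x_0$ has exact period $m$, we have $\Phi_n=\Phi_m+O(\Phi_m^2)$, since $x_0$ is critical. So the roots with $m<n$ have total multiplicity at most $\sum_{m<n}3^{m-1}<3^{n-1}$, and a root with $m=n$ exists.

By \cite[Theorem 1]{AK}, the locus in $\mathcal C$ where the marked critical point has exact period $n$ is irreducible, hence connected. Exchanging the critical points gives the same for the unmarked one. So $\Gamma/\sigma$ and $\Gamma'/\sigma$ are connected. Both $\Gamma$ and $\Gamma'$ contain a fixed point of $\sigma$, on the line $a=-1$, and therefore they are connected too. On the line $a=1$ we have $x_*=0$, so their lifts intersect. This proves that $\widetilde U_n$ is connected.

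Finally, at $a=0$ a domain of each period $n\ge2$ is attached to the main cardioid of $x^2+c$, at the point where the fixed point has multiplier $e^{2\pi i/n}$ \cite{DH}. There the orbit of period $n$ merges with the fixed point. So we can pass from $\widetilde U_n$ to $\widetilde U_1$, and then to any $\widetilde U_m$.
\end{proof}

The experiment of \cite{Mor} was confined to real $a\in[0,1]$, and we make no claim about that segment. Theorems \ref{T1} and \ref{T3} show that its conclusion does not extend to the full complex family, in either sense of connectivity.

\section{Conclusion}

The disconnected phase diagram of $x^2+c$ is an effect of having only one parameter. With two essential complex parameters the MS of every irreducible algebraic family is strongly connected. With $k$ of them, the region where $r<k$ stable orbits coexist is connected as well. For polynomials the periods $1$ and $2$ already produce this connectivity, and in degree $d$ the UMS has the homotopy type of an infinite bouquet of $(d-2)$-spheres. We proved the stricter, orbit-following form of connectivity only for the cubic family of s.\ref{cubic}. Whether it holds for every irreducible family with two essential parameters is a question that we leave open.

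\end{document}
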